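\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat}

\title{Cancellation of Critical Points and the Betti Numbers\\ of Gaussian Random Fields in High Dimensions}
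\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gaussian field given by a Kostlan polynomial of degree $d\ge3$ on the $n$-sphere, also known as the pure spherical spin glass. We prove that, at central levels, the expected total Betti number of a sublevel set exceeds the amplitude of the expected Euler characteristic by at most a power of $\log n$, uniformly in $d$. This determines the expected total persistence of the field up to logarithmic factors. It also shows that the Gayet--Welschinger bound on the total Betti number of a random real hypersurface is too large by a factor of at least $n^{1/2-o(1)}$, and that this exponent is exact for odd $n$. The proof subtracts a smoothed Morse index from the field, which leaves only a fraction $n^{-1/2+o(1)}$ of the critical points near a given level.
\end{abstract}

\noindent\emph{AMS subject classifications:} 60G15, 55N31, 60B20, 14P25.\\
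\emph{Keywords:} Betti numbers, barcodes, Euler characteristic, random fields, random hypersurfaces, Gaussian orthogonal ensemble.

\section{Introduction}

The total Betti number of a compact manifold is at least the absolute value of its Euler characteristic, and at most the number of critical points of a Morse function. For the level and sublevel sets of a smooth Gaussian field, both of these bounds have explicit means \cite{AT,AW}. No such formula is known for the Betti numbers themselves.

Bobrowski and Borman \cite{BB} computed the expected signed sum of the lengths of the bars in the persistent homology of a Gaussian field. Their formula does not say how much is hidden by the signs, and the problem of describing the barcode itself was raised in \cite{ABBSW}. At extreme levels the signs hide almost nothing, since the excursion set consists mostly of balls \cite{Ga}. Nearly all of the homology, however, occurs at central levels. There we have laws of large numbers with unknown constants \cite{NS,Wi} and simulations \cite{Pr}, and the available upper bounds come from Morse inequalities.

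In this paper we show that, for a basic family of fields in high dimensions, the Euler characteristic gives the right order of magnitude up to logarithms, and the Morse inequalities do not. Let $M$ be the sphere of radius $\sqrt d$ in $\R^{n+1}$, where $d\ge3$, and let $f$ be the centered Gaussian field on $M$ with covariance $(\langle x,x'\rangle/d)^d$. Put
\[
\cE(u)=\frac{(d-1)^{n/2}}{\sqrt n}\,e^{-\theta u^2},\qquad \theta=\frac{d-2}{4(d-1)}.
\]
For bounded $u$, the mean of $\chi(f\le u)$ oscillates with amplitude of order $\cE(u)$ (Proposition \ref{prop:euler}). Our main result, Theorem \ref{thm:main}, states that for large $n$ and $|u|\le n^{1/5}$,
\begin{equation}\label{eq:intro}
\big|\E\,\chi(f\le u)\big|\ \le\ \E\sum_k b_k(f\le u)\ \le\ (\log n)^C\,\cE(u),
\end{equation}
where $C$ is an absolute constant. This range of levels contains all but a superpolynomially small fraction of the critical values.

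We deduce that the expected sum of the lengths of all the bars, without signs, is $(d-1)^{n/2}/\sqrt n$ up to a power of $\log n$. We also find two scales in the barcode. Up to logarithmic factors, most bars have length at most $n^{-3/2}$, while a fraction $n^{-1/2}$ of them reach length $n^{-1/2}$.

The closest earlier work is that of Gayet and Welschinger, who asked for the total Betti number $b(\cX)$ of the random hypersurface $\cX=\{f=0\}\subset\R P^n$ \cite{GW1}. By counting critical points they proved in \cite{GW2} that $\limsup_{d\to\infty}d^{-n/2}\,\E\,b(\cX)\le 2\sqrt2/\pi+o(1)$ as $n\to\infty$, and they gave lower bounds for each Betti number in \cite{GW3}. For odd $n$, the mean Euler characteristic \cite{Po,Bu} gives a lower bound which is smaller than their upper bound by a factor of order $\sqrt n$. Using \eqref{eq:intro} we close this gap up to logarithms:
\[
\E\,b(\cX)=(d-1)^{n/2}\,n^{-1/2}\,(\log n)^{O(1)}\qquad(n\text{ odd}).
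\]
The upper bound holds for even $n$ too. The critical points and the Euler characteristic of $f$ have also been studied in the theory of spin glasses, in \cite{ABC,AB}, following the random matrix approach of \cite{Fy}.

The factor $\sqrt n$ is the ratio between $\E|\det|$ and the amplitude of $\E\det$ for the Hessian of $f$. It comes from the logarithmic fluctuations of the spectrum, with each dyadic scale contributing a factor $\sqrt2$. We remove these factors by changing the function. A bar begins at a critical point of some index $k$ and ends at one of index $k+1$, so subtracting a multiple of the index from $f$ should shorten every bar. We subtract a superposition of smoothed indices, one for each scale, and estimate the number of critical points of the resulting non-Gaussian field. With the right coefficient, each scale gives back its entire factor $\sqrt2$.

\section{Persistent Homology and Morse Theory}

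Homology is taken with rational coefficients. For a smooth function $F:M\to\R$ and regular values $a\le c$, let $\rho_F(a,c)$ be the rank of
\[
H_*(F\le a)\longrightarrow H_*(F\le c).
\]
Thus $b(F,u):=\rho_F(u,u)$ is the total Betti number of $\{F\le u\}$. If $F$ is Morse, then $\rho_F(a,c)$ is the number of bars in its barcode that contain $[a,c]$. Let $\Crit_F(a,c)$ be the number of critical points with values in $(a,c)$.

Passing a nondegenerate critical point attaches one cell, which changes the rank by at most one. Hence, for regular values $a'\le a\le c\le c'$,
\begin{equation}\label{eq:window}
0\le\rho_F(a,c)-\rho_F(a',c')\le\Crit_F(a',a)+\Crit_F(c,c'),
\end{equation}
provided that the critical points on the right are nondegenerate. A Morse function on the sphere has two infinite bars, and each finite bar joins critical points of consecutive indices. So for every real $k_0$,
\begin{equation}\label{eq:long}
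\rho_F(a,c)\le2+\#\{F<a,\ \text{index}\ge k_0\}+\#\{F>c,\ \text{index}<k_0+1\},
\end{equation}
where we count critical points.

The next lemma is a standard consequence of following a barcode along a homotopy, as in \cite{CEM}. A \emph{crossing} of the level $a$ by a smooth family $(F_t)$ is a pair $(x,t)$ with $F_t(x)=a$ and $\nabla F_t(x)=0$. We write $\Cr(a)$ for the number of crossings.

\begin{lemma}\label{lem:cross}
Let $(F_t)_{0\le t\le1}$ be a smooth family and let $a\le c$ be regular values of $F_0$ and $F_1$. Suppose that there are finitely many crossings of $a$ and $c$, and that $\nabla^2F_t(x)$ is invertible at each of them. Then
\[
|\rho_{F_0}(a,c)-\rho_{F_1}(a,c)|\le\Cr(a)+\Cr(c).
\]
\end{lemma}

\begin{proof}
Between crossing times the pair of sublevel sets moves by an isotopy. Suppose that $k$ crossings occur at time $t_0$. They are isolated critical points, so for small $\e$ the function $F_{t_0}$ has no critical values within $2\e$ of $\{a,c\}$ other than $a$ and $c$. For $t$ near $t_0$ the number $\rho_{F_t}(a-\e,c+\e)$ is a constant $\rho$. By the implicit function theorem and \eqref{eq:window}, $\rho_{F_t}(a,c)\in[\rho,\rho+k]$ on both sides of $t_0$.
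\end{proof}

\section{The Field and the Gaussian Orthogonal Ensemble}

From now on $n$ is large and $\ell=\log n$. All constants and error terms are uniform in $d\ge3$. We write $a\lesssim b$ for $a\le Cb$, and $a\preceq b$ for $a\le\ell^Cb$. The $L^r$ norm of a random variable is $\|\cdot\|_r$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. The standard Gaussian density is $\varphi$, and $\He_m$ is the monic Hermite polynomial of degree $m$ for this weight. We will use Cram\'er's inequality $|\He_m(x)|\lesssim\sqrt{m!}\,e^{x^2/4}$.

\subsection{The Derivatives of the Field}

A \emph{standard tensor} of order $j$ is a tensor with the law of $(j!)^{-1/2}\sum_\pi\Xi^\pi$, where $\Xi$ is an array of independent standard Gaussians and $\pi$ runs over the permutations of its $j$ indices. For $j=2$ this is the Gaussian orthogonal ensemble (GOE), with off-diagonal variance one. Put $\kappa_j=\sqrt{1-j/d}$.

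\begin{lemma}\label{lem:jets}
There are tensor fields $p=\nabla f$, $A$, $T$, $Q$ such that, at each point, $f,p,A,T,Q$ are independent standard tensors of orders $0,\dots,4$, and
\begin{align*}
\nabla^2f&=\kappa_1A-fI,\\
\nabla_aA_{ij}&=\kappa_2T_{aij}-\kappa_1(\delta_{ai}p_j+\delta_{aj}p_i),\\
\nabla_bT_{aij}&=\kappa_3Q_{abij}-\kappa_2(\delta_{ab}A_{ij}+\delta_{bi}A_{aj}+\delta_{bj}A_{ai}).
\end{align*}
\end{lemma}

\begin{proof}
Rescale to the unit sphere and regard $f$ as a homogeneous polynomial. Let $D_j$ be its $j$-th Euclidean derivative at $x$, restricted to $x^\perp$. On $x+x^\perp$ the covariance is $(1+\langle y,y'\rangle)^d$. So the $D_j$ are independent, and $D_j$ is a standard tensor multiplied by $\sqrt{d(d-1)\cdots(d-j+1)}$. Euler's identity gives
\[
\nabla_a(D_j)_{i_1\dots i_j}=(D_{j+1})_{ai_1\dots i_j}-(d-j+1)\sum_l\delta_{ai_l}(D_{j-1})_{i_1\dots\wh{i_l}\dots i_j}.
\]
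Normalizing and returning to radius $\sqrt d$ gives the formulas. If $d=3$ then $\kappa_3=0$, and we let $Q$ be an independent standard tensor.
\end{proof}

\subsection{Estimates for the GOE}

Let $A$ be an $n\times n$ GOE matrix, and let $\mu$ be the semicircle measure of mass $n$ on $[-2\sqrt n,2\sqrt n]$. For $z=x+iy$ with $y>0$, put
\begin{gather*}
s(z)=\tr(A-z)^{-1},\qquad s_0(z)=\int\frac{d\mu(\lambda)}{\lambda-z},\qquad\xi=s-s_0,\\
U(z)=\int\log(\lambda-z)\,d\mu(\lambda),\qquad Z(z)=\tr\log(A-z)-U(z).
\end{gather*}
Recall that $s_0^2+zs_0+n=0$, that $|s_0|\le\min(\sqrt n,n/y)$, and that $\re U(x)=\frac n2\log\frac ne+\frac{x^2}4$ on the support of $\mu$. In the region $|x|\le\sqrt n+2y$ we have $\im s_0+y\gtrsim\sqrt n+y$ and $|s_0'|\lesssim1$. Set
\[
P=s^2+zs+n=\xi\,(\xi+2s_0+z).
\]
If $\Psi$ is a smooth function of $A$ of polynomial growth, with differential $B\mapsto\tr(\dot\Psi B)$, then Gaussian integration by parts gives the loop equation
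\begin{equation}\label{eq:loop}
\E\{\Psi\,(P+s')\}=2\,\E\tr\big(\dot\Psi(A-z)^{-1}\big).
\end{equation}

The following local law is due to Bourgade, Mody and Pain \cite{BMP}. We repeat their argument in order to include large $y$.

\begin{lemma}\label{lem:local}
If $|x|\le\sqrt n+2y$ and $r\ge1$, then $\|\xi(z)\|_r\lesssim\sqrt r\,\min(1/y,\sqrt n/y^2)$.
\end{lemma}

\begin{proof}
Let $Y=|\xi+2s_0+z|$. Since $Y\ge\im s+\im s_0+y$, we have $Y\asymp|\xi|+\sqrt n+y$. Also $\im s\le qY$ with $q=\min(1,n/y^2)$, and $|2s+z|\lesssim Y$. Apply \eqref{eq:loop} to $\Psi=P^{r-1}\bar P^r$ with $r$ an integer. As $\tr|A-z|^{-2}=\im s/y$ and $\tr|A-z|^{-3}\le\im s/y^2$, we get
\[
\E|P|^{2r}\lesssim\frac qy\,\E\{|P|^{2r-1}Y\}+\frac{rq}{y^2}\,\E\{|P|^{2r-2}Y^2\}.
\]
By H\"older's inequality, $\|P\|_{2r}\lesssim\sqrt{rq}\,\|Y\|_{2r}/y$. On the other hand, $|P|=|\xi|Y\gtrsim|\xi|^2+|\xi|(\sqrt n+y)$, so $\|P\|_{2r}\gtrsim\|\xi\|_{2r}\|Y\|_{2r}$.
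\end{proof}

We write $\ind$ for the number of negative eigenvalues. The proof of part (b) below follows Johansson's method \cite{Jo}.

\begin{lemma}\label{lem:omega}
Fix $|x|\le\sqrt n$.
\begin{enumerate}
\item[(a)] There is a function $\w\ge1$ of $A$, with $\|\w\|_r\lesssim\ell\sqrt r$ for all $r\ge1$, such that for all $z=x+iy$ with $y\ge n^{-1/2}$,
\[
|\xi(z)|\le\frac\w y,\qquad|\xi'(z)|\le\frac\w{y^2},\qquad|Z(z)|\lesssim\ell\w,\qquad\tr|A-z|^{-1}\lesssim\ell\sqrt n+\frac\w y.
\]
Moreover, $|\ind(A-x)-\mu(-\infty,x)|\lesssim\ell\w$.
\item[(b)] If $\ell^6/\sqrt n\le y\le\sqrt n$, then $\E|\det(A-z)|\lesssim\sqrt n\,e^{\re U(z)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let
\[
\w=1+\sup_{y\ge n^{-1/2}}(1+y/\sqrt n)^{1/2}\big(y|\xi(z)|+y^2|\xi'(z)|\big).
\]
For $y\in[a,2a]$ use Cauchy's formula on the circle of radius $a$ about $x+3ia/2$, together with Lemma \ref{lem:local}. Summing over dyadic $a$ bounds $\|\w\|_r$. The third and fourth estimates follow from
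\[
Z(z)=i\int_y^\infty\xi(x+it)\,dt,\qquad\tr|A-z|^{-1}\lesssim\int_y^\infty\im s(x+it)\,\frac{dt}t.
\]
Finally, $-\pi^{-1}\im\log(\lambda-z)$ differs from the indicator of $\lambda<x$ by at most $y/|\lambda-z|$. Taking $y=n^{-1/2}$ gives the estimate for the index.

(b) Let $\E_y$ denote expectation under the law of $A$ reweighted by $|\det(A-z)|$, or equivalently by $e^{\re Z(z)}$. With $\Psi=|\det(A-z)|$, equation \eqref{eq:loop} becomes $\E_yP=\E_y\im s/y$. Since $|2s_0+z|\ge2\im s_0\gtrsim\sqrt n$, it follows that
\[
\Big|\frac{d}{dy}\log\E e^{\re Z(z)}\Big|=|\im\E_y\xi|\le\frac1{2y}+\frac{C\,\E_y\w^2}{\sqrt n\,y^2}.
\]
We have $|Z|\lesssim\ell\w$ and $\mathbb P(\w>t)\le2e^{-ct^2/\ell^2}$. So the values $\w>C\ell^3$ are negligible under $\E_y$, and $\E_y\w^2\lesssim\ell^6$. At height $\sqrt n$, Lemma \ref{lem:local} gives $\|Z\|_r\lesssim\sqrt r$, and so $\E e^{\re Z}\lesssim1$. Integrating down to height $y$ yields $\E e^{\re Z(z)}\lesssim(\sqrt n/y)^{1/2}\le\sqrt n$.
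\end{proof}

The identity \eqref{eq:dual} below is a case of the duality for characteristic polynomials; see \cite{BH,De}.

\begin{lemma}\label{lem:dual}
Let $B$ be a fixed real symmetric matrix, let $t>0$, and let $\zeta$ be a standard Gaussian variable. Then
\[
\E|\det(B+tA)|\lesssim\E\{(1+\zeta^4)\,|\det(B-it\zeta)|\}.
\]
Also, $\|\det(A-x)\|_2\le n^C(n/e)^{n/2}e^{x^2/4}$ for every real $x$.
\end{lemma}

\begin{proof}
Let $\zeta'$ be an independent copy of $\zeta$. We claim that
\begin{equation}\label{eq:dual}
\E\det(B+tA)^2=\tfrac1{12}\,\E\{(\zeta-\zeta')^4\det(B-it\zeta)\det(B-it\zeta')\}.
\end{equation}
Let $\Psi=\det(B+x)\det(B+y)$ and $R_x=(B+x)^{-1}$. Let $\Delta_B\Psi$ be the mean second derivative of $\Psi$ in the direction $A$. Then
\begin{align*}
\Delta_B\Psi&=\big(\tr R_x^2-(\tr R_x)^2+\tr R_y^2-(\tr R_y)^2+4\tr R_xR_y\big)\Psi\\
&=-\Big(\partial_x^2+\partial_y^2+\frac4{x-y}(\partial_x-\partial_y)\Big)\Psi.
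\end{align*}
The operator in parentheses is the Laplacian of $\R\times\R^5$, in the coordinate $(x+y)/\sqrt2$ and the radius $|x-y|/\sqrt2$, and $\Psi$ is a polynomial on this space. So the heat flow in $B$ equals the backward heat flow on $\R^6$. The latter is averaging over an imaginary Gaussian shift, and evaluating it at the origin gives \eqref{eq:dual}.

The first estimate follows from \eqref{eq:dual}, the Cauchy--Schwarz inequality, and $(\zeta-\zeta')^4\lesssim(1+\zeta^4)(1+\zeta'^4)$. For the second, take $B=-xI$ and $t=1$. By integration by parts, $\E\{\zeta^j(x+i\zeta)^n\}$ with $j\le4$ is a combination of $\He_{n-4}(x),\dots,\He_n(x)$ with coefficients $O(n^4)$. Now use Cram\'er's inequality.
\end{proof}

\subsection{The Euler Characteristic and Long Bars}

Let $V=\vol(M)(2\pi)^{-n/2}\kappa_1^n$. By Lemma \ref{lem:jets} and the Kac--Rice formula \cite{AT,AW}, the mean density of the critical values of $f$ of index $k$ is
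\begin{equation}\label{eq:KR}
V\varphi(v)\,\E\{|\det(A-v/\kappa_1)|\,;\ \ind(A-v/\kappa_1)=k\}.
\end{equation}
Note that $\theta=\frac12-\frac1{4\kappa_1^2}\in[\frac18,\frac14)$. By Stirling's formula,
\begin{equation}\label{eq:V}
V(n/e)^{n/2}=(\sqrt2+o(1))(d-1)^{n/2},\qquad V\varphi(u)\,e^{\re U(u/\kappa_1)}\asymp\sqrt n\,\cE(u)\quad(|u|\le\sqrt n).
\end{equation}

The oscillation of the mean Euler characteristic was found in \cite{AB}. We need a version for bounded $u$ which is uniform in $d$.

\begin{proposition}\label{prop:euler}
Uniformly for $u$ in a bounded interval,
\[
\E\,\chi(f\le u)=\kappa_1\sqrt{2/\pi}\;\cE(u)\,\big(\cos\phi_n(u)+o(1)\big),\qquad\phi_n(u)=\frac{\sqrt n\,u}{\kappa_1}+\frac{(n-1)\pi}2.
\]
\end{proposition}

\begin{proof}
Let $\psi(v)=\He_n(v/\kappa_1)$. Since $\E\det(A-x)=(-1)^n\He_n(x)$, formula \eqref{eq:KR} gives $\E\chi(f\le u)=(-1)^nV\int_{-\infty}^u\psi\varphi$. We have $n\psi=v\psi'-\kappa_1^2\psi''$. Integrating by parts twice and using Cram\'er's inequality,
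\[
\int_{-\infty}^u\psi\varphi=-\kappa_1\He_{n-1}(u/\kappa_1)\varphi(u)+O(\sqrt{n!}/n).
\]
After multiplication by $V$ the error is $O(n^{-1/4}\cE(u))$. To conclude, use \eqref{eq:V} and the classical formula \cite[Section 8.22]{Sz}, valid for bounded $x$,
\[
\He_m(x)=\sqrt2\,(m/e)^{m/2}e^{x^2/4}\big(\cos(\sqrt m\,x-m\pi/2)+o(1)\big).\qedhere
\]
\end{proof}

The value of $f$ at a critical point nearly determines the index, and this rules out long bars. For the rest of the paper, put
\[
w=\ell^4/\sqrt n.
\]

\begin{proposition}\label{prop:long}
The mean number of critical points with $|f|>a\ge0$ is at most $n^C\cE(a)$. If $|u|\le n^{1/5}$, then $\E\rho_f(u-w,u+w)\le\cE(u)/n$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:KR}, \eqref{eq:V} and Lemma \ref{lem:dual}.

For the second, use \eqref{eq:long} with $k_0=\mu(-\infty,u/\kappa_1)$. Suppose that a critical point with value $v$ is counted there, and let $x$ be the point of $[-\sqrt n,\sqrt n]$ closest to $v/\kappa_1$. By monotonicity of the index, $\ind(A-x)$ differs from $\mu(-\infty,x)$ by at least $ct$, where $t=\min(\sqrt n|v-u|,n)\ge\ell^4$. By Lemma \ref{lem:omega}(a), this has probability at most $2e^{-c't^2/\ell^4}\le2e^{-c't}$. So the Cauchy--Schwarz inequality in \eqref{eq:KR} gives
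\[
\E\rho_f(u-w,u+w)\le2+n^C\int_{|v-u|\ge w}\cE(v)\,e^{-c\min(\sqrt n|v-u|,\,n)}\,dv.
\]
Since $\cE(v)\le\cE(u)e^{|u||v-u|}$ and $|u|\le n^{1/5}$, the right side is at most $2+n^Ce^{-c\ell^4}\cE(u)$. Finally, $\cE(u)$ is exponentially large in $n$.
\end{proof}

\section{Cancellation of Critical Points}\label{sec:cancel}

Fix $|u|\le n^{1/5}$ and put $E=u/\kappa_1$. Let $\Lambda=\ell^{C_0}$, where $C_0$ is a large absolute constant. In this section the exponents hidden in $\preceq$ and $\ell^C$ do not depend on $C_0$. Put
\[
\beta=\sqrt{\Lambda/n},\qquad\alpha=\sqrt{1-\beta^2},\qquad\eta_0=\Lambda^2/\sqrt n,\qquad\eta_1=\sqrt n/\Lambda.
\]
Write $f=\alpha f_1+\beta f_2$, where $f_1,f_2$ are independent copies of $f$. From now on $p,A,T,Q$ are the tensors of Lemma \ref{lem:jets} for $f_1$, and $A_2$ is the tensor of order two for $f_2$. The quantities $s$, $Z$ and $\w$ refer to $A$, with $x=E$ in Lemma \ref{lem:omega}. They are now functions on $M$. For $\eta_0\le\eta\le\eta_1$ define the smooth field
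\begin{equation}\label{eq:F}
F_\eta=f+g_\eta,\qquad g_\eta=\frac{\alpha\kappa_1}{\kappa_2^2}\cdot\frac1{2n}\int_{\eta_0}^\eta\im Z(E+it)\,dt.
\end{equation}
Thus $F_{\eta_0}=f$.

Up to an additive constant, $\im Z(E+it)$ equals $\tr\arctan((A-E)/t)$. This is the Lagrangian angle of \cite{HL}, and it is a smoothing of $-\pi\ind(A-E)$ at scale $t$. We build $g_\eta$ from $f_1$ alone so that $A_2$ remains independent of it. The matrix $A_2$ will take care of the smallest scales.

\begin{theorem}\label{thm:cancel}
Let $\eta_0\le\eta\le\eta_1$, and let $a<c$ and $v$ belong to $[u-w,u+w]$. Let $\Cr(v)$ count the crossings of the family $(F_t)_{\eta_0\le t\le\eta}$. Then
\begin{align}
\E\Crit_{F_\eta}(a,c)&\le\Lambda^4\,(c-a)\,n\,\cE(u)\sqrt{\eta_0/\eta},\label{eq:crit}\\
\E\Cr(v)&\le\Lambda^4\,\cE(u)\sqrt{\eta_0\eta}.\label{eq:cr}
\end{align}
Almost surely $F_\eta$ is Morse, and the hypotheses of Lemma \ref{lem:cross} hold at any fixed levels.
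\end{theorem}

At $\eta=\eta_1$ the number of critical points has been reduced by a factor $n^{-1/2+o(1)}$, while the number of crossings is only $n^{o(1)}\cE(u)$. The proof occupies the rest of this section.

\subsection{Reduction to a Determinant}

Fix a point of $M$ and work in an eigenbasis of $A$, so that $H:=A-E=\diag(\lambda_a)$. By rotation invariance, the other tensors remain standard and independent of $A$. Put $\nu=\kappa_1/\kappa_2\le\sqrt2$ and $G_a(t)=(\lambda_a-it)^{-1}$, and abbreviate $s(E+it)$ to $s(t)$.

Up to an additive constant, $g=g_\eta$ equals $\alpha\kappa_1\kappa_2^{-2}\tr h(H)$, where $h(\lambda)=\frac1{2n}\int_{\eta_0}^\eta\im\log(\lambda-it)\,dt$. The first and second derivatives of $\tr h$ in a direction $B$ are $\sum_ih_i'B_{ii}$ and $\sum_{i,j}K_{ij}B_{ij}^2$, where
\begin{equation}\label{eq:K}
h_i'=\frac1{2n}\int_{\eta_0}^\eta\im G_i(t)\,dt\in[0,\ell/n],\qquad K_{ij}=-\frac1{2n}\int_{\eta_0}^\eta\im\big(G_i(t)G_j(t)\big)\,dt.
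\end{equation}

Conditionally on $f_1$, the field $(F_\eta,\nabla F_\eta)$ is smooth in $(x,\eta)$, Gaussian, and nondegenerate at each point. So the Kac--Rice formula applies to $\nabla F_\eta$ on $M$, and to $(F_\eta-v,\nabla F_\eta)$ on $M\times[\eta_0,\eta_1]$. Almost surely their zeros are nondegenerate, and the second has no zeros at a given $\eta$ \cite[Chapter 6]{AW}. At a zero, the Jacobian of the second field is $|\partial_\eta g|\,|\det\nabla^2F_\eta|$. This proves the last sentence of the theorem.

Let $\tilde f=\beta f_1-\alpha f_2$. It is independent of $f$, and $f_1=\alpha f+\beta\tilde f$. By Lemma \ref{lem:jets}, the equations $F_\eta=v$, $\nabla F_\eta=0$ read
\begin{equation}\label{eq:constraint}
f=v-g,\qquad(1-2\alpha^2\nu^2h_a')\nabla_af=-\alpha\nu\sum_ih_i'T_{aii}+2\alpha\beta\nu^2h_a'\nabla_a\tilde f.
\end{equation}
For fixed $A$ and $T$ these are affine constraints on $(f,\nabla f,\tilde f,\nabla\tilde f)$. We average the Kac--Rice formula over $f_1$ and use them to eliminate $(f,\nabla f)$. This produces the Jacobian $J=\prod_a(1-2\alpha^2\nu^2h_a')^{-1}\le n^C$, and a Gaussian density which is at most $(2\pi)^{-n/2}\varphi(v-g)$. In what follows, therefore, $A,T,Q,A_2,\tilde f,\nabla\tilde f$ are independent and standard, and $f,\nabla f$ are defined by \eqref{eq:constraint}.

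Lemma \ref{lem:omega} gives $|g|\le\w/\sqrt n$ and $|\partial_\eta g|\lesssim\ell\w/n$. In particular $\varphi(v-g)\lesssim\varphi(u)\exp(\w n^{-1/4})$. Put
\[
\cW=J\,\w\exp(\w n^{-1/4}),\qquad U_0=\re U(E),
\]
and note that $\|\cW\|_4\le n^C$. We will prove that
\begin{equation}\label{eq:goal}
\E\{\cW\,|\det\nabla^2F_\eta|\}\lesssim\Lambda^3\kappa_1^n\sqrt n\,e^{U_0}\sqrt{\eta_0/\eta}.
\end{equation}
In view of \eqref{eq:V}, integrating this over $v$ gives \eqref{eq:crit}. Integrating it over $\eta$, with the extra factor $\ell/n$, gives \eqref{eq:cr}.

We now compute the Hessian, using Lemma \ref{lem:jets} and
\[
\E\,T_{aij}T_{bij}=\delta_{ab}(1+\delta_{ij}+\delta_{ai}+\delta_{aj}+2\delta_{ai}\delta_{aj}).
\]
The result is
\begin{equation}\label{eq:hess}
\nabla^2F_\eta=\alpha\kappa_1\Big(H+\Delta+\frac\beta\alpha A_2\Big),\qquad\Delta=W+\Theta+\sigma I+R_1+R_2+R_3,
\end{equation}
where
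\begin{align*}
W_{ab}&=\sum_{i,j}K_{ij}\big(T_{aij}T_{bij}-\E\,T_{aij}T_{bij}\big),\qquad\qquad\Theta=\diag\Big(2\sum_jK_{aj}\Big),\\
\sigma&=\sum_{i,j}K_{ij}+\sum_iK_{ii}-\sum_ih_i'(\lambda_i+E)+E-\frac f{\alpha\kappa_1},\\
R_1&=\diag\big(2K_{aa}-2(1+\nu^2)(\lambda_a+E)h_a'+2\kappa_1\kappa_2^{-2}f_1h_a'\big),\\
(R_2)_{ab}&=\frac{\kappa_3}{\kappa_2}\sum_ih_i'Q_{abii},\\
(R_3)_{ab}&=-2\nu\sum_j(K_{aj}+K_{bj})T_{abj}p_j+2\nu^2\Big(K_{ab}p_ap_b+\delta_{ab}\sum_jK_{aj}p_j^2\Big).
\end{align*}
The matrix $\Delta$ is real, symmetric and independent of $A_2$.

\subsection{The Perturbation of the Hessian}

Fix a height $y=m/\sqrt n$ with $m\ge\Lambda/4$. Let $G=(H-iy)^{-1}$ and $D=|G|$, and write $\wh B=G^{1/2}BG^{1/2}$ for any matrix $B$. With $X=\wh\Delta$,
\[
\det(H+\Delta-iy)=\det(H-iy)\det(1+X).
\]

\begin{lemma}\label{lem:pert}
\leavevmode
\begin{enumerate}
\item[(a)] With probability at least $1-Ce^{-100m}$, we have $\log|\det(1+X)|\le\ell^C(1+m/\Lambda)$.
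\item[(b)] If $m\le4\Lambda$, then with probability at least $1-C\exp(-\Lambda^{1/10})$,
\[
|\det(1+X)|\le2\sqrt{\eta_0/\eta}\qquad\text{and}\qquad\cW\le\Lambda.
\]
\end{enumerate}
\end{lemma}

Only two terms of $\Delta$ matter in (b). The term $\Theta$ pulls the eigenvalues towards zero and multiplies the determinant by about $\eta_0/\eta$. The noise $W$ multiplies it by about $\sqrt{\eta/\eta_0}$. We begin with estimates for $W$. Let $\|K\|_\infty=\max|K_{ij}|$.

\begin{lemma}\label{lem:chaos}
Let $r\ge2$ and $\gamma=\tr D+r/y$. Conditionally on $A$, each quantity on the left below has $L^r$ norm at most a constant times the quantity on its right:
\begin{align*}
&\|\wh W\|_F &&\gamma\|K\|_F,\\
&|\tr\wh W| &&\sqrt{r\gamma/y}\,\|K\|_F,\\
&\|\wh W\| &&\sqrt{\gamma/y}\,\|K\|_F+\gamma\|K\|_\infty,\\
&|\tr\wh W^2-\E_T\tr\wh W^2| &&\sqrt{r\gamma/y}\,\|K\|_F\,\big(\sqrt{\gamma/y}\,\|K\|_F+\gamma\|K\|_\infty\big).
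\end{align*}
\end{lemma}

\begin{proof}
Let $\Xi$ be a matrix of independent standard Gaussians. We use the concentration inequality $\|\Psi(\Xi)-\E\Psi\|_r\lesssim\sqrt r\,\|\,|\nabla\Psi|\,\|_r$ \cite{Pi} and the Chevet--Gordon inequality $\E\|B\,\Xi\,Y\|\le\|B\|_F\|Y\|+\|B\|\|Y\|_F$ \cite{Go}. Since $\|D\|\le1/y$, they give, in $L^r$ and for fixed $Y$,
\begin{equation}\label{eq:gauss}
\|D^{1/2}\Xi Y\|_F\lesssim\sqrt\gamma\,\|Y\|_F,\qquad\|D^{1/2}\Xi Y\|\lesssim\sqrt\gamma\,\|Y\|+y^{-1/2}\|Y\|_F.
\end{equation}

Regard $T$ as an $n\times n^2$ matrix and $K$ as a diagonal $n^2\times n^2$ matrix. If $T'$ is an independent copy of $T$, then $W$ is the average over $T'$ of
\[
TKT^\top-T'KT'^\top=T_+KT_-^\top+T_-KT_+^\top,\qquad T_\pm=(T\pm T')/\sqrt2.
\]
The tensors $T_\pm$ are independent and standard, and each is a sum of six arrays with independent entries. By Jensen's inequality and the triangle inequality, it suffices to prove the first three bounds for $\Xi K\Xi'^\top$, with $\Xi,\Xi'$ independent.

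The first and third follow by applying \eqref{eq:gauss} twice. For the second, $\tr(G\,\Xi K\Xi'^\top)$ is Gaussian given $\Xi$, with standard deviation $\|D\Xi K\|_F\le y^{-1/2}\|D^{1/2}\Xi K\|_F$. For the fourth, the gradient of $\tr\wh W^2$ with respect to $T$ is $4GWGTK$. Its norm is at most $4y^{-1/2}\|\wh W\|\,\|D^{1/2}TK\|_F$, and we apply concentration and the previous bounds in $L^{2r}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pert}]
Let $2\le r\le100m$. By Markov's inequality, each $L^r$ bound holds pointwise, up to a constant, outside an event of probability $e^{-r}$. We discard a bounded number of such events, first for $A$ and then for the other variables given $A$. In particular,
\[
\w\preceq\sqrt r,\qquad\gamma\preceq\sqrt n,\qquad\|D\|_F^2\le\gamma/y\preceq n/m.
\]

\emph{Step 1: the coefficients.} Put $\vt=1+\w/\Lambda^2$. For $t\ge\eta_0$ we have $|s(t)|\lesssim\vt\sqrt n$, $\sum_a|G_a(t)|^2\lesssim\vt\sqrt n/t$ and $|G_a(t)|\le1/t$. So \eqref{eq:K} and Minkowski's inequality give
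\begin{equation}\label{eq:Kb}
\begin{gathered}
\|K\|_F+\|\Theta\|\lesssim\frac{\ell\vt}{\sqrt n},\qquad\|K\|_\infty\le\frac1{\Lambda^2\sqrt n},\\
\sum_jK_{aj}^2+\sum_jK_{jj}^2\lesssim\frac\vt{\Lambda^2n},\qquad\sum_ih_i'\lesssim\frac\vt\Lambda.
\end{gathered}
\end{equation}
The Euclidean norm of $h'$ satisfies both $|h'|^2\lesssim\ell\vt/(n\Lambda)$ and $|h'|^2\le\ell^2/n$.

\emph{Step 2: the six terms.} Lemma \ref{lem:chaos} and \eqref{eq:Kb} give
\begin{equation}\label{eq:WT}
\begin{gathered}
\|\wh W\|_F\preceq\vt,\qquad|\tr\wh W|\preceq\vt\sqrt{r/m},\qquad\|\wh W\|\preceq\vt/\sqrt m+\Lambda^{-2},\\
\|\wh\Theta\|_F\preceq\vt/\sqrt m,\qquad|\tr\wh\Theta|\preceq\vt.
\end{gathered}
\end{equation}

The three sums in $\sigma$ add up to $-\frac1{2n}\int_{\eta_0}^\eta\im(P+s')(E+it)\,dt$, and $|P|+|s'|\lesssim\w\vt\sqrt n/t$ on this segment. The rest of $\sigma$ is $O(w+\beta^2|u|+|g|)$. Hence $|\sigma|\preceq\w\vt/\sqrt n$. Since $\re s_0$ vanishes on the imaginary axis, $|\re s(y)|\lesssim|E|+\w/y$. Therefore
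\begin{equation}\label{eq:sigma}
\|\sigma G\|_F\preceq\w\vt/\sqrt m,\qquad|\re\tr\sigma G|\preceq\w\vt\,(\w/m+n^{-3/10}).
\end{equation}

For the remaining terms write $[B]=|\tr\wh B|+\|\wh B\|_F$. We have $|f_1|\preceq n^{1/5}+\sqrt r$ and $D_a|\lambda_a|\le1$, so
\[
[R_1]\lesssim\gamma\|K\|_\infty+\sum_ih_i'+\gamma\,\frac\ell n\,(|E|+|f_1|)\preceq\vt/\Lambda+\sqrt{r/n}.
\]
The matrix $R_2$ is a sum of $24$ matrices, each with independent centered Gaussian entries of a common variance at most $|h'|^2$. By \eqref{eq:gauss} and $\sqrt r\|D\|_F\le\gamma$,
\[
[R_2]\lesssim\gamma|h'|\preceq\sqrt{\vt/\Lambda}.
\]

The vector $p$ depends on $T$, so we use only its length. By \eqref{eq:constraint},
\[
|p|^2\lesssim(n+r)(|h'|^2+\beta^2)\lesssim\Lambda(1+r/n).
\]
As $\tr D\le n/y$, this gives $|p|^2\tr D\lesssim\Lambda\gamma$ and $|p|\tr D\lesssim\sqrt\Lambda\,\gamma$. The part of $R_3$ which is quadratic in $p$ contributes at most $C|p|^2\|K\|_\infty\tr D\preceq1/\Lambda$ to $[R_3]$. The entries of the linear part are bounded by $C|p|(Y_{ab}+Y_{ba})$, where $Y_{ab}^2=\sum_jK_{aj}^2T_{abj}^2$. By concentration, $\|Y_{ab}\|_r\lesssim(\sum_jK_{aj}^2)^{1/2}+\sqrt r\|K\|_\infty$. Applying Minkowski's inequality to $\sum_aD_aY_{aa}$ and to $\sum_{a,b}D_aD_bY_{ab}^2$, we obtain $[R_3]\preceq\sqrt{\vt/\Lambda}+\sqrt{r/\Lambda^3}$. Altogether,
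\begin{equation}\label{eq:R}
[R_1]+[R_2]+[R_3]\preceq\vt/\sqrt\Lambda+\sqrt{r/\Lambda^3}.
\end{equation}

\emph{Step 3: proof of (a).} For every complex matrix $X$,
\[
\log|\det(1+X)|\le\re\tr X+\tfrac12\|X\|_F^2,
\]
by the scalar case and Schur's inequality for the eigenvalues. Take $r=100m$. Then $\w\preceq\sqrt m$ and $\vt\preceq1+\sqrt m/\Lambda^2$. So \eqref{eq:WT}--\eqref{eq:R} bound the right side by $\ell^C(1+m/\Lambda)$.

\emph{Step 4: proof of (b).} Take $r=\Lambda^{1/10}$. For $C_0$ large we have $\w\preceq\Lambda^{1/20}$, $\vt\le2$ and $J\le2$, so $\cW\le\Lambda$. By Step 2 and the last bound of Lemma \ref{lem:chaos}, $\|\wh W\|_F\preceq1$, and each of
\[
\|X\|,\qquad\|X-\wh W\|_F,\qquad|\re\tr(X-\wh\Theta)|,\qquad|\tr\wh W^2-\E_T\tr\wh W^2|
\]
is $\preceq\Lambda^{-9/20}$. The terms of order at least three in the series for $\log\det(1+X)$ sum to at most $\|X\|\|X\|_F^2$ in absolute value. Hence
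\begin{equation}\label{eq:expand}
\log|\det(1+X)|=\re\tr\wh\Theta-\tfrac12\re\E_T\tr\wh W^2+o(1).
\end{equation}

Put $L=\log(\eta/\eta_0)\le\ell$ and $\e=\Lambda^{-9/10}$. For $t,t'\in[y,\eta_1]$, Lemma \ref{lem:omega} gives
\[
s(t)=i\sqrt n+O(|E|+t+\w/t)=i\sqrt n\,(1+O(\e)),
\]
and the resolvent identity gives
\begin{align*}
\sum_aG_a(t)\overline{G_a(t')}&=\frac{s(t)-\overline{s(t')}}{i(t+t')}=\frac{2\sqrt n}{t+t'}\,(1+O(\e)),\\
\sum_aG_a(t)G_a(t')&=\frac{s(t)-s(t')}{i(t-t')}=O\Big(1+\frac\w{tt'}\Big)=O\Big(\frac{\e\sqrt n}{t+t'}\Big).
\end{align*}
Therefore
\begin{equation}\label{eq:gain}
\re\tr\wh\Theta=-\frac1n\int_{\eta_0}^\eta\im\Big(s(t)\sum_aG_a(t)\re G_a(y)\Big)dt=-(1+O(\e))\int_{\eta_0}^\eta\frac{dt}{t+y}=-L+o(1).
\end{equation}
Similarly, using $\im z\,\im z'=\frac12\re(z\bar z'-zz')$,
\[
\|K\|_F^2=\frac{1+O(\e)}{2n}\int_{\eta_0}^\eta\!\int_{\eta_0}^\eta\frac{dt\,dt'}{(t+t')^2}=\frac{1+O(\e)}{2n}\log\frac{(\eta+\eta_0)^2}{4\eta\eta_0}\le\frac{L+o(1)}{2n}.
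\]

For $a\ne b$ the products $T_{aij}T_{bij}$, $i\le j$, are centered and uncorrelated. They have variance one when $a,b,i,j$ are distinct, and bounded variance otherwise. By \eqref{eq:Kb}, $\Var_TW_{ab}=2\|K\|_F^2+O(\Lambda^{-2}n^{-1})$. Also $\Var_TW_{aa}\lesssim\|K\|_F^2$. Thus
\begin{align*}
\E_T\tr\wh W^2&=\sum_{a,b}G_a(y)G_b(y)\Var_TW_{ab}\\
&=2\|K\|_F^2\,s(y)^2+O\Big(\frac{\gamma^2}{\Lambda^2n}+\|K\|_F^2\|D\|_F^2\Big)=-2n\|K\|_F^2+o(1).
\end{align*}
So the second term in \eqref{eq:expand} is at most $L/2+o(1)$. Together with \eqref{eq:gain}, this gives $\log|\det(1+X)|\le-L/2+o(1)$.
\end{proof}

\subsection{The Expected Determinant}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
It remains to prove \eqref{eq:goal}. Put $\Pi(m)=|\det(H+\Delta-im/\sqrt n)|$. Since $H+\Delta$ is real and symmetric, $\Pi$ is increasing for $m\ge0$. We first use this to control the exceptional events in Lemma \ref{lem:pert}.

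Let $m\ge\Lambda/4$. As $\im s_0\le\sqrt n$, we have $\re U(E+im/\sqrt n)\le U_0+m$. So Lemma \ref{lem:omega}(a) gives
\[
\|\det(H-im/\sqrt n)\|_4\le\exp(U_0+m+\ell^C).
\]
Let $m_j=2^jm$, and let $j_*$ be the first $j\ge0$ for which the inequality in Lemma \ref{lem:pert}(a) holds at $m_j$. Then $j_*$ is almost surely finite, and $\mathbb P(j_*=j)\le Ce^{-50m_j}$ for $j\ge1$. Using $\Pi(m)\le\Pi(m_{j_*})$ and H\"older's inequality,
\[
\|\Pi(m)\|_2\le\sum_{j\ge0}\exp\big(U_0+m_j+\ell^C(1+m_j/\Lambda)\big)\,\mathbb P(j_*=j)^{1/4}.
\]
For $C_0$ large, the term with index $j\ge1$ is at most $e^{U_0-m_j}$. Hence
\begin{equation}\label{eq:crude}
\|\Pi(m)\|_2\le\exp\big(U_0+m+\ell^C(1+m/\Lambda)\big)\le e^{U_0+5m/4}.
\end{equation}

Now let $\Lambda/4\le m\le4\Lambda$. On the event of Lemma \ref{lem:pert}(b) we apply Lemma \ref{lem:omega}(b) to $\det(H-iy)$. By \eqref{eq:crude} and H\"older's inequality, the complementary event contributes at most $\exp(U_0+m+\ell^C-\Lambda^{1/10}/4)$ to $\E\{\cW\,\Pi(m)\}$. This is less than $e^{U_0+m}$ for $C_0$ large. Since $\sqrt n\sqrt{\eta_0/\eta}\ge1$ and $\Pi$ is increasing, we conclude that
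\begin{equation}\label{eq:fine}
\E\{\cW\,\Pi(m)\}\lesssim\Lambda\sqrt n\,\sqrt{\eta_0/\eta}\;e^{U_0+\max(m,\Lambda/4)},\qquad0\le m\le4\Lambda.
\end{equation}

Finally, we integrate over $A_2$ in \eqref{eq:hess} by Lemma \ref{lem:dual}. With $m=\sqrt\Lambda\,|\zeta|/\alpha$ and $\zeta$ independent of everything else,
\[
\E\{\cW\,|\det\nabla^2F_\eta|\}\lesssim\kappa_1^n\alpha^n\,\E\{(1+\zeta^4)\,\cW\,\Pi(m)\}.
\]
By \eqref{eq:crude} and the Gaussian tail of $\zeta$, the range $m>4\Lambda$ contributes at most $n^Ce^{U_0-\Lambda}$ to the last expectation. For $m\le4\Lambda$ we have $1+\zeta^4\lesssim\Lambda^2$, and we use \eqref{eq:fine} together with
\[
\E e^{m}\le2e^{\Lambda/(2\alpha^2)}\lesssim e^{\Lambda/2},\qquad\alpha^n\le e^{-\Lambda/2}.
\]
The two exponential factors cancel, and \eqref{eq:goal} follows.
\end{proof}

\section{The Persistent Homology of the Field}

The constant $C_0$ is now fixed, and powers of $\Lambda$ are absorbed in $\preceq$.

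\subsection{The Total Betti Number}

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $n_0$ such that, for all $n\ge n_0$, $d\ge3$ and $|u|\le n^{1/5}$,
\[
|\E\,\chi(f\le u)|\le\E\,b(f,u)\le(\log n)^C\,\frac{(d-1)^{n/2}}{\sqrt n}\,e^{-\theta u^2}.
\]
\end{theorem}

By Proposition \ref{prop:euler}, the two sides differ by at most a power of $\log n$ whenever $u$ is bounded and $\cos\phi_n(u)$ stays away from zero. At such levels, cancellation in the alternating sum of the mean Betti numbers loses at most a polylogarithmic factor.

\begin{proof}
The lower bound holds because $|\chi|\le b$. For the upper bound let $F=F_{\eta_1}$. Applying Lemma \ref{lem:cross}, then \eqref{eq:window}, and then Lemma \ref{lem:cross} again,
\begin{align*}
b(f,u)&\le b(F,u)+2\Cr(u)\\
&\le\rho_F(u-w,u+w)+\Crit_F(u-w,u+w)+2\Cr(u)\\
&\le\rho_f(u-w,u+w)+\Crit_F(u-w,u+w)+2\Cr(u)+\Cr(u-w)+\Cr(u+w).
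\end{align*}
The mean of the first term is bounded by Proposition \ref{prop:long}. We have $wn\sqrt{\eta_0/\eta_1}=\ell^4\Lambda^{3/2}$ and $\eta_0\eta_1=\Lambda$. So by Theorem \ref{thm:cancel}, each of the other terms has mean $\preceq\cE(u)$.
\end{proof}

\subsection{The Lengths of the Bars}

As in \cite{BB}, we cut the barcode off at the maximum $f_{\max}$ of the field. The \emph{total persistence} is the sum of the lengths of the resulting bars,
\[
\mathrm{TP}(f)=\int_{-\infty}^{f_{\max}}b(f,u)\,du.
\]
This is the Euler characteristic of the persistent homology, as defined in \cite{BB}, with the signs removed.

\begin{theorem}\label{thm:TP}
For all $n\ge n_0$ and $d\ge3$,
\[
c\,\frac{(d-1)^{n/2}}{\sqrt n}\le\E\,\mathrm{TP}(f)\le(\log n)^C\,\frac{(d-1)^{n/2}}{\sqrt n}.
\]
\end{theorem}

\begin{proof}
Integrate Theorem \ref{thm:main} over $|u|\le n^{1/5}$. At any other level $u<f_{\max}$, the number $b(f,u)$ is at most three times the number of critical points with $|f|>|u|$. So these levels are negligible by Proposition \ref{prop:long}. For the lower bound, Proposition \ref{prop:euler} gives
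\begin{equation}\label{eq:lower}
\int_{-1}^1\E\,b(f,u)\,du\ge\int_{-1}^1|\E\,\chi(f\le u)|\,du\gtrsim\cE(0),
\end{equation}
and the levels above $f_{\max}$ contribute at most $4$ to the left side.
\end{proof}

Let $N(\e)$ be the number of bars, finite or infinite, of length greater than $\e$.

\begin{theorem}\label{thm:bars}
For all $n\ge n_0$, $d\ge3$ and $0<\e\le n^{-1/2}$,
\[
\E N(\e)\le(\log n)^C\,\frac{\sqrt n\,(d-1)^{n/2}}{\sqrt{\e\,n^{3/2}}}.
\]
There is an absolute constant $C'$ such that, for $\e_0=n^{-1/2}(\log n)^{-C'}$,
\[
\E N(\e_0)\ge c\,(\log n)^{-4}(d-1)^{n/2}.
\]
\end{theorem}

For comparison, the mean number of all bars is of order $\sqrt n\,(d-1)^{n/2}$ for fixed $d$, by the critical point count of \cite{ABC}. This gives the two scales described in the introduction.

\begin{proof}
By \eqref{eq:crit} with $\eta=\eta_0$, and Proposition \ref{prop:long}, the mean number of critical points of $f$ is $\preceq n\cE(0)$. This settles the case $\e\le n^{-3/2}$.

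For larger $\e$, put $a=\e/2$, and let $\eta$ be the point of $[\eta_0,\eta_1]$ closest to $\e n$. Then $\eta$ and $\e n$ differ by a factor of at most $\Lambda^2$. Let $u\in a\mathbb Z$ with $|u|\le n^{1/5}$. A bar longer than $\e$ which is born in $(u-a,u]$ contains $[u,u+a]$. By Lemma \ref{lem:cross} and \eqref{eq:window}, the number of such bars is at most
\[
\rho_f(u,u+a)-\rho_f(u-a,u+a)\le\Crit_{F_\eta}(u-a,u)+\Cr(u-a)+\Cr(u)+2\Cr(u+a).
\]
By Theorem \ref{thm:cancel}, the mean of the right side is $\preceq\cE(u)\sqrt\e\,n^{1/4}$. Summing over $u$ gives $\cE(0)\,n^{1/4}/\sqrt\e$ up to a power of $\ell$, as required. Bars born at other levels are negligible by Proposition \ref{prop:long}.

For the lower bound, $b(f,u)-\rho_f(u-w,u+w)$ counts the bars that contain $u$ and have an endpoint within $w$ of $u$. A bar of length $t$ is counted for a set of levels of measure at most $\min(t,2w)$. So \eqref{eq:lower} and Proposition \ref{prop:long} give
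\[
c\,\cE(0)\le\int_0^{2w}\E N(\e)\,d\e\le\ell^C\cE(0)(\e_0\sqrt n)^{1/2}+2w\,\E N(\e_0).
\]
For $C'$ large, the first term on the right is at most $c\,\cE(0)/2$.
\end{proof}

\section{An Application}

The zero set of $f$ is a double cover of a hypersurface $\cX\subset\R P^n$ of degree $d$ with the Kostlan distribution. Let $b(\cX)$ be the sum of its rational Betti numbers.

\begin{theorem}\label{thm:hyp}
For all $n\ge n_0$ and $d\ge3$,
\[
\E\,b(\cX)\le(\log n)^C\,\frac{(d-1)^{n/2}}{\sqrt n}.
\]
If $n$ is odd, then also $\E\,b(\cX)\ge\frac12(d-1)^{n/2}/\sqrt n$.
\end{theorem}

\begin{proof}
By transfer, $b(\cX)$ is at most the total Betti number of $\{f=0\}\subset M$. By the Mayer--Vietoris sequence, this is at most $b(f,0)+b(-f,0)+2$, and Theorem \ref{thm:main} applies.

If $n$ is odd, then $\{f\le0\}$ is a compact manifold of odd dimension with boundary $\{f=0\}$. Hence $\chi(\cX)=\frac12\chi(f=0)=\chi(f\le0)$. Now apply Proposition \ref{prop:euler}, noting that $|\cos\phi_n(0)|=1$ and $\kappa_1\sqrt{2/\pi}>0.65$.
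\end{proof}

Since the estimate is uniform in $d$, we may let $d\to\infty$ first, as in \cite{GW2}. For rational Betti numbers, the constant $2\sqrt2/\pi+o(1)$ obtained there can therefore be replaced by $n^{-1/2}(\log n)^C$, and the exponent $1/2$ cannot be improved.

Our argument does not remove the logarithmic factors. It also gives no matching lower bound at the zeros of $\cos\phi_n$, which include the case of $\cX$ for even $n$. It would be interesting to know whether in fact $\E\,b(f,u)=|\E\,\chi(f\le u)|+o(\cE(u))$.

\begin{thebibliography}{99}
\bibitem{ABBSW} R.~J. Adler, O. Bobrowski, M.~S. Borman, E. Subag and S. Weinberger. Persistent homology for random fields and complexes. \emph{IMS Collections} 6, 2010. arXiv:1003.1001.
\bibitem{AT} R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem{AB} A. Auffinger and G. Ben Arous. Complexity of random smooth functions on the high-dimensional sphere. \emph{Ann. Probab.} 41, 2013.
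\bibitem{ABC} A. Auffinger, G. Ben Arous and J. \v Cern\'y. Random matrices and complexity of spin glasses. \emph{Comm. Pure Appl. Math.} 66, 2013.
\bibitem{AW} J.-M. Aza\"\i s and M. Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.
\bibitem{BB} O. Bobrowski and M.~S. Borman. Euler integration of Gaussian random fields and persistent homology. \emph{J. Topol. Anal.} 4, 2012.
\bibitem{BMP} P. Bourgade, K. Mody and M. Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390, 2022. arXiv:2103.06841.
\bibitem{BH} E. Br\'ezin and S. Hikami. Characteristic polynomials of real symmetric random matrices. \emph{Comm. Math. Phys.} 223, 2001.
\bibitem{Bu} P. B\"urgisser. Average Euler characteristic of random real algebraic varieties. \emph{C. R. Math. Acad. Sci. Paris} 345, 2007.
\bibitem{CEM} D. Cohen-Steiner, H. Edelsbrunner and D. Morozov. Vines and vineyards by updating persistence in linear time. \emph{Proc. 22nd Symposium on Computational Geometry}, 2006.
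\bibitem{De} P. Desrosiers. Duality in random matrix ensembles for all $\beta$. \emph{Nuclear Phys. B} 817, 2009. arXiv:0801.3438.
\bibitem{Fy} Y.~V. Fyodorov. Complexity of random energy landscapes, glass transition, and absolute value of the spectral determinant of random matrices. \emph{Phys. Rev. Lett.} 92, 2004.
\bibitem{Ga} D. Gayet. Asymptotic topology of excursion and nodal sets of Gaussian random fields. arXiv:2104.05276.
\bibitem{GW1} D. Gayet and J.-Y. Welschinger. What is the total Betti number of a random real hypersurface? \emph{J. Reine Angew. Math.} 689, 2014. arXiv:1107.2288.
\bibitem{GW3} D. Gayet and J.-Y. Welschinger. Lower estimates for the expected Betti numbers of random real hypersurfaces. \emph{J. London Math. Soc.} 90, 2014. arXiv:1303.3035.
\bibitem{GW2} D. Gayet and J.-Y. Welschinger. Betti numbers of random real hypersurfaces and determinants of random symmetric matrices. \emph{J. Eur. Math. Soc.} 18, 2016. arXiv:1207.1579.
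\bibitem{Go} Y. Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} 50, 1985.
\bibitem{HL} R. Harvey and H.~B. Lawson. Calibrated geometries. \emph{Acta Math.} 148, 1982.
\bibitem{Jo} K. Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91, 1998.
\bibitem{NS} F. Nazarov and M. Sodin. Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. \emph{J. Math. Phys. Anal. Geom.} 12, 2016.
\bibitem{Pi} G. Pisier. Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.} 1206, Springer, 1986.
\bibitem{Po} S.~S. Podkorytov. The mean value of the Euler characteristic of a random algebraic hypersurface. \emph{Algebra i Analiz} 11, 1999.
\bibitem{Pr} P. Pranav et al. Topology and geometry of Gaussian random fields I: on Betti numbers, Euler characteristic and Minkowski functionals. arXiv:1812.07310.
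\bibitem{Sz} G. Szeg\H o. \emph{Orthogonal Polynomials}, 4th edition. Amer. Math. Soc., 1975.
\bibitem{Wi} I. Wigman. On the expected Betti numbers of the nodal set of random fields. arXiv:1903.00538.
\end{thebibliography}

\end{document}
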